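\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ais}{ai-semiring}

\title{Odd cycles and the semiring identities of the Brandt monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short self-contained proof of Volkov's theorem that the semiring identities of the 6-element Brandt monoid $B_2^1$ have no basis in finitely many variables. It rests on the fact that an odd cycle is not 2-colourable but becomes so when any edge is removed. The same proof works for the semigroup identities of $B_2^1$.
\end{abstract}

The only background needed for this note is that identities are inherited by direct powers, subalgebras and homomorphic images; see \cite[Chapter~II]{BuSa81}.

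Let $I(X)$ be the set of all partial one-to-one maps of a set $X$. We write maps on the right and identify them with their graphs; the \emph{rank} of a map is the size of its domain. Take composition as multiplication and intersection as addition:
\[
s\oplus t:=s\cap t.
\]
Composition of one-to-one maps distributes over intersection on both sides, so $(I(X),\oplus,\cdot)$ is an \emph{additively idempotent semiring}, or \emph{\ais} for short.

The \emph{Brandt monoid} $B_2^1$ consists of all elements of $I(\{0,1\})$ except the transposition. These are the empty map, the identity map, and the four maps $E_{ij}:=\{(i,j)\}$. Their matrices, with rows and columns numbered by 0 and 1, are
\[
\begin{array}{cccccc}
\begin{pmatrix} 0&0\\0&0\end{pmatrix}&
\begin{pmatrix} 1&0\\0&1\end{pmatrix}&
\begin{pmatrix} 1&0\\0&0\end{pmatrix}&
\begin{pmatrix} 0&0\\0&1\end{pmatrix}&
\begin{pmatrix} 0&1\\0&0\end{pmatrix}&
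\begin{pmatrix} 0&0\\1&0\end{pmatrix}\\[3mm]
\varnothing&E&E_{00}&E_{11}&E_{01}&E_{10}
\end{array}
\]
and only the last two are not idempotent. Clearly, $B_2^1$ is a subsemiring of $I(\{0,1\})$. Its addition agrees with the one defined in \cite{Vol21} by the term $(st^{-1})^2s$. Indeed, the square of an element of $B_2^1$ is the identity map on the fixed points of that element, and $st^{-1}$ fixes exactly the points at which $s$ and $t$ are defined and agree.

The lack of a finite identity basis for $B_2^1$ was established by Perkins \cite{Per69} in the semigroup signature and by Kleiman \cite{Kle79} in the inverse semigroup signature. The semiring case was settled by Volkov \cite{Vol21} and, independently, by Jackson, Ren and Zhao \cite{JRZ22}. Volkov's argument imports from \cite{Kle79} the fact that certain inverse semigroups lie in the variety generated by $B_2^1$; this fact requires either a long verification or Ka\v{d}ourek's membership test \cite{Kad91}. Jackson, Ren and Zhao use colourings of hypergraphs of large girth.

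By now the result is also a consequence of several stronger theorems. Gusev and Volkov \cite{GV22} extended it to a wide class of finite inverse semigroups. Ren, Yue and Zhou \cite{RYZ26a,RYZ26b} showed that $(B_2^1,\oplus,\cdot)$ is inherently nonfinitely based; the proof in \cite{RYZ26b} relies on Zimin words and on a construction of Sapir. Wang, Yin and Wang \cite{WYW26} and Yue and Shao \cite{YS26} showed that a finite \ais\ is nonfinitely based whenever its variety contains the 3-element semiring $\{\varnothing,E,E_{01}\}$; the proof in \cite{WYW26} combines an analysis of equational deductions with a probabilistic construction. Our aim is a proof of the original theorem that needs none of these tools and quotes none of these results.

We start with a way to produce semirings that satisfy the identities of $B_2^1$. A tuple $b=(b_1,\dots,b_m)\in(B_2^1)^m$ acts on the cube $\{0,1\}^m$ as the partial one-to-one map
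\[
(\alpha_1,\dots,\alpha_m)\mapsto(\alpha_1b_1,\dots,\alpha_mb_m),
\]
defined wherever all $\alpha_jb_j$ are defined. Given $X\subseteq\{0,1\}^m$, call an element of $I(X)$ \emph{coordinatewise} if it is the restriction to $X$ of some $b\in(B_2^1)^m$ with $Xb\subseteq X$.

\begin{lemma}
\label{lem:cube}
For every $X\subseteq\{0,1\}^m$, the coordinatewise maps form a subsemiring of $I(X)$ that satisfies all identities of $(B_2^1,\oplus,\cdot)$.
\end{lemma}

\begin{proof}
A tuple $b$ takes $\alpha$ to $\beta$ if and only if $(\alpha_j,\beta_j)\in b_j$ for all $j$. Hence the product and the sum of two tuples act as the composition and the intersection of their actions. Therefore the tuples $b$ with $Xb\subseteq X$ form a subsemiring of $(B_2^1)^m$, and restriction to $X$ is a homomorphism from this subsemiring to $I(X)$. Its image is the set of coordinatewise maps.
\end{proof}

\begin{remark}
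Lemma~\ref{lem:cube} is routine, and we claim no novelty for it. In matrix terms, one forms Kronecker products and passes to an invariant set of basis vectors.
\end{remark}

Now fix an odd $n\ge3$ and a $2n$-element set $X=\{p_1,q_1,\dots,p_n,q_n\}$. The subscripts of $p$, $q$ and of the maps $a_i$ below are read modulo $n$. Define $a_1,\dots,a_n\in I(X)$ by
\[
a_i:=\{(p_i,q_i),\ (q_{i-1},p_{i-1})\}.
\]
One can picture $n$ rungs $p_iq_i$ placed around a circle, with $a_i$ going up one rung and down the preceding one. For $n=3$ these maps are, in two-row notation,
\[
a_1=\begin{pmatrix}p_1&q_3\\ q_1&p_3\end{pmatrix},\qquad
a_2=\begin{pmatrix}p_2&q_1\\ q_2&p_1\end{pmatrix},\qquad
a_3=\begin{pmatrix}p_3&q_2\\ q_3&p_2\end{pmatrix}.
\]
Let $L_n$ consist of $a_1,\dots,a_n$ and all elements of $I(X)$ of rank at most 1. Finally, let
\[
w_n:=(x_1x_2x_1y_1)(x_2x_3x_2y_2)\cdots(x_nx_1x_ny_n),
\]
where $x_1,\dots,x_n,y_1,\dots,y_n$ are distinct variables.

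\begin{lemma}
\label{lem:ln}
\emph{(i)} The set $L_n$ and each of the sets $L_n\setminus\{a_k\}$ are subsemirings of $I(X)$.

\emph{(ii)} Each $L_n\setminus\{a_k\}$ satisfies all identities of $(B_2^1,\oplus,\cdot)$.

\emph{(iii)} The identity $x_1w_n\approx w_n$ holds in $B_2^1$.

\emph{(iv)} The identity $x_1w_n\approx w_n$ fails in $L_n$.
\end{lemma}

\begin{proof}
(i) The range $\{q_i,p_{i-1}\}$ of $a_i$ is never equal to the domain $\{p_j,q_{j-1}\}$ of $a_j$, since equality would give $j\equiv i-1$ and $j\equiv i+1\pmod n$. So any product of two elements of $L_n$ has rank at most 1. The intersection of two distinct elements of $L_n$ also has rank at most 1.

(ii) By cyclic symmetry we may take $k=1$. Write $\bar r\in\{0,1\}$ for the residue of an integer $r$ modulo 2, and $e_1,\dots,e_n$ for the unit vectors in $\{0,1\}^n$. Place $X$ in $\{0,1\}^{n+1}$ by setting
\[
p_i=(e_i,\,\bar i),\qquad q_i=(e_i,\,\overline{i+1})\qquad(1\le i\le n).
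\]
By Lemma~\ref{lem:cube}, it suffices to show that all elements of $L_n\setminus\{a_1\}$ are coordinatewise. The empty map comes from the tuple $(\varnothing,\dots,\varnothing)$, and a map $\{(\alpha,\beta)\}$ of rank 1 comes from $(E_{\alpha_1\beta_1},\dots,E_{\alpha_{n+1}\beta_{n+1}})$. For $2\le i\le n$, consider the tuple
\[
(E_{00},\dots,E_{00},\,E,\,E,\,E_{00},\dots,E_{00},\,E_{\bar i\;\overline{i+1}})
\]
with $E$ in positions $i-1$ and $i$. The points of $X$ at which it is defined are $(e_i,\bar i)=p_i$ and $(e_{i-1},\bar i)=q_{i-1}$. It flips their last coordinate, sending them to $q_i$ and $p_{i-1}$, respectively. Thus its restriction to $X$ is $a_i$.

(iii) Evaluate the variables in $B_2^1$. The two sides agree if $w_n$ takes the value $\varnothing$ or if $x_1$ takes an idempotent value. Suppose that neither happens, so that the value of $x_1$ is $E_{01}$ or $E_{10}$. If $s\in B_2^1$ and $E_{01}sE_{01}\ne\varnothing$, then $s$ takes 1 to 0, whence $s=E_{10}$. Symmetrically, $E_{10}sE_{10}\ne\varnothing$ forces $s=E_{01}$. Since none of the factors $x_1x_2x_1,\dots,x_nx_1x_n$ of $w_n$ has value $\varnothing$, the values of $x_1,x_2,\dots,x_n,x_1$ alternate between $E_{01}$ and $E_{10}$. This is impossible because $n$ is odd.

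(iv) Substitute $a_i$ for $x_i$ and $\{(q_i,p_{i+1})\}$ for $y_i$. The $i$th bracket of $w_n$ then acts as
\[
p_i\mapsto q_i\mapsto p_i\mapsto q_i\mapsto p_{i+1},
\]
so the value of $w_n$ fixes $p_1$. The word $x_1w_n$ begins with $x_1^2$, and $a_1^2=\varnothing$, so its value is $\varnothing$.
\end{proof}

\begin{theorem}[{\cite{Vol21}}]
\label{thm:main}
No set of identities in finitely many variables is a basis for the identities of the \ais\ $(B_2^1,\oplus,\cdot)$. In particular, this \ais\ is nonfinitely based.
\end{theorem}

\begin{proof}
Let $\Sigma$ be a set of identities of $(B_2^1,\oplus,\cdot)$ in finitely many variables, and choose an odd $n\ge3$ greater than the number of these variables. Any evaluation of the variables in $L_n$ omits some $a_k$, and so it is an evaluation in the subsemiring $L_n\setminus\{a_k\}$. By Lemma~\ref{lem:ln}(ii), it satisfies every identity in $\Sigma$. Thus $\Sigma$ holds in the \ais\ $L_n$. By Lemma~\ref{lem:ln}(iii) and (iv), $x_1w_n\approx w_n$ is an identity of $B_2^1$ that does not follow from $\Sigma$.
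\end{proof}

\begin{remark}
The plan of the proof is that of \cite{Kle79,Vol21}: take $n$ partial maps of rank 2 and use the pigeonhole principle to discard one of them. What differs is the choice of the maps. Those of Kleiman run along two paths in opposite orders, while ours encode the edges of an odd cycle. This reduces the membership claim, which is the hard step there, to the explicit tuples of Lemma~\ref{lem:ln}(ii). Encoding colouring-type problems in $B_2^1$ is not a new idea either; see Jackson \cite{Jac15} and also \cite{JRZ22}. Identities built on odd cycles have been used for other \ais{}s, for instance in \cite{WJW26}.
\end{remark}

\begin{remark}
Since $x_1w_n\approx w_n$ involves no addition, the proof of Theorem~\ref{thm:main} applies verbatim to the semigroup $(B_2^1,\cdot)$ and gives Perkins's theorem \cite{Per69}.

A small change also accommodates inversion and the constant $E$. Enlarge $L_n$ to $L_n'$ by adding the identity map of $X$ and the pairwise disjoint sets
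\[
D_i:=\{a_i,\ a_i^{-1},\ a_ia_i^{-1},\ a_i^{-1}a_i\},\qquad i=1,\dots,n.
\]
The $2n$ domains and ranges of the maps $a_i$ are all distinct. So a product of elements of $D_i$ and $D_j$ has rank at most 1 unless $i=j$ and the product lies in $D_i$. The intersection of two elements of $L_n'$ either is one of them or has rank at most 1. Hence $L_n'$ and each $L_n'\setminus D_k$ are closed under all the operations.

In Lemma~\ref{lem:cube}, keep only the tuples $b$ with both $Xb\subseteq X$ and $Xb^{-1}\subseteq X$. They form a subalgebra in the larger signature, and restriction to $X$ is a homomorphism on it. The tuples in the proof of Lemma~\ref{lem:ln}(ii) are of this kind, and their restrictions generate $L_n'\setminus D_1$ in the larger signature. As fewer than $n$ elements of $L_n'$ always miss some $D_k$, the proof of Theorem~\ref{thm:main} goes through for every signature between $\{\cdot\}$ and $\{\cdot,\oplus,{}^{-1},E\}$. This recovers Kleiman's theorem \cite{Kle79} and the variant for inverse algebras noted in \cite{Vol21}.
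\end{remark}

\end{document}
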